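\documentclass[12pt]{article}
\parskip=\medskipamount
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{A short proof of Chang's character sum estimate for composite moduli
\footnote{{\it Mathematics Subject Classification}. 11L40, 11L15.}
\footnote{{\it Key words}. character sums, smooth moduli, differencing}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}

\noindent We give a short proof of M.-C. Chang's bound on short character
sums to an arbitrary modulus with small prime factors. Powerful factors of
the modulus are removed by an elementary congruence, and the differencing
steps are chosen so that no counting of bad tuples modulo primes is needed.
Moduli with a small core require no separate treatment. The only deep results
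used are Weil's bound and Vinogradov's estimate for Weyl sums.

\bigskip

\noindent{\bf Introduction.}

\noindent This paper concerns sums of a primitive character modulo $q$ over
$N$ consecutive integers, where $N$ may be smaller than any fixed power of $q$
but the largest prime factor $\mathcal P$ of $q$ is small compared with $N$.

Two classical methods reach such lengths. For square-free $q$, Graham and
Ringrose \cite{GR} iterated Heath-Brown's $q$-analogue \cite{HB} of van der
Corput differencing. When the core $q'=\prod_{p|q}p$ is at most a small power
of $N$, the method of Postnikov \cite{P}, Gallagher \cite{Ga} and Iwaniec
\cite{I} turns the character into a polynomial phase; Banks and Shparlinski
\cite{BS} later obtained sharper bounds of this kind. Chang
\cite[Theorem 5]{C2} combined the two methods in one estimate for general
moduli. Recently Cochrane, Granville and Zheng \cite{CGZ} relaxed the
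smoothness condition of Graham and Ringrose, but their theorem restricts the
prime power divisors of $q$ and so does not contain Chang's.

Our aim is a simple proof of Chang's theorem, in the following form.

\medskip

\noindent{\bf Theorem 3.} {\it Fix $0<c\le 10^{-3}$. Suppose that
$q\ge N\ge\mathcal P^{10}$ and
$$
\log N>(\log q)^{1-c}+\frac1c\,\log\Big(2\frac{\log q}{\log q'}\Big)
\frac{\log q'}{\log\log q}.
$$
Then every primitive character $\chi$ modulo $q$ and every interval $I$ of
$N$ integers satisfy
$$
\Big|\sum_{x\in I}\chi(x)\Big|\ll_c N e^{-(\log N)^{1-500c}}.
$$}

\noindent{\it Remark.} For $c=10^{-3}$ the bound is $Ne^{-\sqrt{\log N}}$.
This is \cite[Theorem 5]{C2} with the constants $c=10^{-3}$ and $C=10^3$
indicated there, and with $\mathcal P^{10}$ in place of $\mathcal P^{1000}$.
Smaller values of $c$ give the saving $e^{-(\log N)^{1-\epsilon}}$ mentioned
in the introduction of \cite{C2}.

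\medskip

The general plan is Chang's. One splits $q$ into coprime factors, each
dividing a power $d^m$ of a small integer $d$. All factors but one are removed
in turn by H\"older's inequality with an exponent of order $m^2$, the total
cost being controlled by the inequality of arithmetic and geometric means.
The last factor is treated by the theorem of Weil or of Vinogradov. We
simplify this in three places.

First, in \cite{C2} a factor is removed by writing it as a polynomial phase
through Postnikov's formula, and then approximating the coefficients on a net
as in \cite{C1}. We use only the fact that $\prod_j(y+dt_j)$ modulo $d^m$
depends on the $t_j$ through their first $m-1$ elementary symmetric functions.

Second, the rational function produced by differencing must keep a simple zero
or pole modulo most primes of the last factor. This is the purpose of the
admissible pairs of \cite{C2} and of the counting arguments in \S\S3, 4 and 6
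of that paper. We take the $i$-th step congruent to $H^{i-1}$ modulo those
primes. The shifts then become expansions in base $H$, and all exceptional
primes divide one small nonzero integer. No such counting remains.

Third, the coefficient needed for Vinogradov's estimate is found by one finite
difference, and its denominator is controlled by Lagrange interpolation.
Neither step is affected by small primes or high prime powers. So we do not
need Iwaniec's theorem, which \cite{C2} quotes for the case $q'\le N^{1/200}$.

Some of the devices involved are old. Sorting tuples by their power sums is
the basis of Vinogradov's method, and Heath-Brown and Pierce \cite{HP} brought
the resulting system of equations into the argument of \cite{C1}. Discarding
the tuples in which every entry is repeated, and confining the exceptional
primes to a product of differences, are familiar from Burgess' work \cite{B}.

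Sections 1 and 2 contain two elementary lemmas. We factor the modulus in
Section 3, carry out the differencing in Section 4, and estimate the resulting
sum in Section 5. Section 6 extends the bound to mixed sums.

\bigskip

\noindent{\bf Notations and Conventions.}

1. $e(\theta)=e^{2\pi i\theta}$, and $[M]=\{1,\dots,M\}$.

2. $\nu_p$ is the exponent of the prime $p$ in $q$.

3. $I$ consists of $N$ consecutive integers, and
$\E f=\frac1N\sum_{x\in I}f(x)$.

4. For a character $\psi$, we write $\psi^{-1}$ for $\bar\psi$. The modulus
$1$ is allowed.

5. The denominator of a rational number is taken in lowest terms.

6. An entry of a tuple is {\it isolated} if its value occurs only once.

7. For $f:\Z\to\mathbb C$ and $\mathbf h\in\Z^{2s}$,
$$
\nabla_{\mathbf h}f(x)=\prod_{j=1}^s f(x+h_j)\,\overline{f(x+h_{s+j})}.
$$
Note that $\nabla_{\mathbf h}(fg)=\nabla_{\mathbf h}f\cdot\nabla_{\mathbf h}g$.

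\section{Graham-Ringrose for powerful factors.}

The following lemma removes one factor of the modulus.

\medskip

\noindent{\bf Lemma 1.} {\it Let $d\ge1$, $m\ge2$ and $T$ be integers, put
$s=m^2$, and assume
$$
T\ge 64s^5,\qquad 4dT^6\le N.
$$
Let $\psi$ be a character whose modulus divides $d^m$, let $g$ be a product of
translates of $\psi$ and $\bar\psi$, and let $f:\Z\to\mathbb C$ satisfy
$|f|\le1$. If $|\E(fg)|\ge1/T$, then there is $\mathbf t\in[T^5]^{2s}$ with an
isolated entry such that
$$
|\E\,\nabla_{d\mathbf t}f|\ge T^{-5s}.
$$}

\begin{proof}
Put $M=T^5$. A shift by $dt$ with $t\in[M]$ changes $\E(fg)$ by at most
$2dM/N\le1/(2T)$. Averaging over $t$ and using H\"older's inequality, we get
\begin{equation}\label{holder}
(2T)^{-2s}\le\frac1N\sum_{x\in I}
\Big|\frac1M\sum_{t\in[M]}(fg)(x+dt)\Big|^{2s}.
\end{equation}

Let $\sigma_n$ be the $n$-th elementary symmetric function of
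$(t_1,\dots,t_s)$. Partition $[M]^s$ into classes $\mathcal C$ according to
the values of $\sigma_1,\dots,\sigma_{m-1}$. Since $1\le\sigma_n\le(sM)^n$,
there are at most $(sM)^{m(m-1)/2}\le(sM)^{s/2}$ classes. For every integer
$y$,
$$
\prod_{j=1}^s(y+dt_j)\equiv\sum_{n=0}^{m-1}\sigma_nd^ny^{s-n}\pmod{d^m}.
$$
As $\psi$ is completely multiplicative, it follows that for fixed $x$ the
product $\prod_{j\le s}g(x+dt_j)$ is constant on each class. Expanding the
$s$-th power and applying the Cauchy-Schwarz inequality over the classes gives
\begin{align*}
\Big|\sum_{t\in[M]}(fg)(x+dt)\Big|^{2s}
&\le(sM)^{s/2}\sum_{\mathcal C}
\Big|\sum_{(t_1,\dots,t_s)\in\mathcal C}\ \prod_{j=1}^sf(x+dt_j)\Big|^2\\
&=(sM)^{s/2}\sum_{\mathcal C}\ \sum_{\mathbf t\in\mathcal C\times\mathcal C}
\nabla_{d\mathbf t}f(x).
\end{align*}

A tuple in $[M]^{2s}$ with no isolated entry takes at most $s$ values, so
there are at most $s^{2s}M^s$ such tuples. Let $\eta$ be the maximum of
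$|\E\,\nabla_{d\mathbf t}f|$ over the other tuples. Then \eqref{holder} yields
$$
(2T)^{-2s}\le(s^5/M)^{s/2}+(sM)^{s/2}\eta.
$$
Put $\delta=(64T^4)^{-s/2}$. The left side equals $2^s\delta\ge2\delta$, and
the first term on the right is at most $\delta$. Hence
$\eta\ge\delta(sM)^{-s/2}=(64sT^9)^{-s/2}\ge T^{-5s}$.
\end{proof}

\section{Postnikov's Theorem by finite differences.}

Postnikov \cite{P} showed that a character to a prime power modulus is a
polynomial phase along suitable progressions. We need only the degree and the
leading coefficient, and these can be found directly.

\medskip

\noindent{\bf Lemma 2.} {\it Let $k\ge1$, $b|d$, and let $\psi$ be primitive
modulo $Q=d^kb$. There is an integer $a$ with $(a,b)=1$ such that, whenever
$(y,d)=1$,
$$
\prod_{i=0}^k\psi(y+id)^{(-1)^{k-i}\binom ki}
=e\Big(\frac{a\,(k-1)!\,\bar y^{\,k}}{b}\Big),
$$
where $y\bar y\equiv1\pmod Q$.}

\begin{proof}
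Put $w_i=(-1)^{k-i}\binom ki$. The sum $\sum_iw_ii^n$ is $0$ for $0\le n<k$
and is $k!$ for $n=k$. Taking the formal logarithm, we see that
$$
\prod_{i=0}^k(1+iz)^{w_i}=1+(-1)^{k-1}(k-1)!\,z^k+O(z^{k+1}).
$$
Each factor on the left is a unit of $\Z[[z]]$, so this is an identity in
$\Z[z]/(z^{k+1})$. Since $Q|d^{k+1}$, we may substitute $z=d\bar y$ and read it
modulo $Q$. As $\sum_iw_i=0$, the product in the lemma therefore equals
$$
\psi\big(1+(-1)^{k-1}(k-1)!\,d^k\bar y^{\,k}\big).
$$
Since $Q|d^{2k}$, the map $u\mapsto\psi(1+(-1)^{k-1}d^ku)$ is an additive
character modulo $b$, say $e(au/b)$. If a prime $p$ divided both $a$ and $b$,
then $\psi$ would equal $1$ on $1+(Q/p)\Z$, contrary to primitivity.
\end{proof}

\section{The main theorem.}

\noindent{\bf Theorem 3.} {\it Fix $0<c\le 10^{-3}$. Suppose that
$q\ge N\ge\mathcal P^{10}$ and
\begin{equation}\label{hyp}
\log N>(\log q)^{1-c}+\frac1c\,\log\Big(2\frac{\log q}{\log q'}\Big)
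\frac{\log q'}{\log\log q}.
\end{equation}
Then every primitive character $\chi$ modulo $q$ and every interval $I$ of
$N$ integers satisfy
$$
\Big|\sum_{x\in I}\chi(x)\Big|\ll_c N e^{-(\log N)^{1-500c}}.
$$}

We may assume that $N$ is large in terms of $c$, and we do so from now on. Put
$$
L=\log N,\qquad W=L^{40c},\qquad K=\frac{\log q}{\log q'}\ge1.
$$
Thus $W$ is large and $W^{25}\le L$. We begin by factoring the modulus.

\medskip

\noindent{\it Claim. There are pairwise coprime $Q_0,\dots,Q_r$ with
$q=Q_0Q_1\cdots Q_r$, and divisors $q_i|Q_i$ with $q_i\le N^{2/5}$, such that
the following hold.

\noindent{\rm(1)} For $1\le i\le r$ we have $Q_i|q_i^{m_i}$, where the
integers $m_i\ge2$ satisfy $\prod_{i=1}^r(5m_i^2)\le W$.

\noindent{\rm(2)} $Q_0=q_0^kb$, where $0\le k\le W$, $b|q_0$ and
$\log b\ge L/W^2$. If $k=0$, then $b$ is square-free.}

\begin{proof}[Proof of Claim]
Let $r=\lceil5\log q'/L\rceil$. Distribute the primes dividing $q$ among $r$
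sets, filling each set until its product reaches $N^{1/5}$ or the primes run
out. Since $N^{r/5}\ge q'$, all primes are used. Each product is at most
$N^{1/5}\mathcal P\le N^{3/10}$. Let $Q_i=\prod p^{\nu_p}$, the product being
over the $i$-th set, and put
$$
m_i=2+\Big\lfloor\frac{10\log Q_i}{L}\Big\rfloor,\qquad
q_i=\prod_{p|Q_i}p^{\alpha_p},\qquad
\alpha_p=\Big\lceil\frac{\nu_p}{m_i}\Big\rceil.
$$
Then $q_i|Q_i|q_i^{m_i}$ and $q_i\le N^{3/10}Q_i^{1/m_i}\le N^{2/5}$.

The mean $\mu$ of the $m_i$ is at most $2+10\log q/(rL)$. So $\mu\le4K$ by the
choice of $r$, and $\mu\le12(\log q)^c$ by \eqref{hyp}. Also \eqref{hyp} gives
$(2K)^{r-1}\le(\log q)^{5c}$. Since $5\mu^2\le80K^2\le(2K)^7$ and
$\log q\le L^{1/(1-c)}$, the inequality of arithmetic and geometric means
shows that
\begin{equation}\label{cost}
\prod_{i=1}^r(5m_i^2)\le5\mu^2(2K)^{7(r-1)}\le720(\log q)^{37c}
\le L^{37.5c}\le W.
\end{equation}

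It remains to split off $Q_0$. We may assume that $Q_1\ge q^{1/r}\ge N^{1/r}$.
Write $m=m_1$, and for $p|Q_1$ write
$$
\nu_p=k_p\alpha_p+\beta_p,\qquad 1\le\beta_p\le\alpha_p.
$$
From $m(\alpha_p-1)<\nu_p\le m\alpha_p$ we get $0\le k_p\le m-1$ and
$\beta_p\ge\alpha_p-m+1$. Hence $\alpha_p\le m\beta_p$ and
$\nu_p\le m^2\beta_p$. Choose $k\in\{0,\dots,m-1\}$ for which the first of the
products
$$
Q_0=\prod_{k_p=k}p^{\nu_p},\qquad q_0=\prod_{k_p=k}p^{\alpha_p},\qquad
b=\prod_{k_p=k}p^{\beta_p}
$$
is largest. Then $Q_0=q_0^kb$, $b|q_0|q_1$, and
$$
\log b\ge\frac{\log Q_0}{m^2}\ge\frac{\log Q_1}{m^3}\ge\frac{L}{rm^3}
\ge\frac L{W^2},
$$
because $r^2\le5^r\le W$ and $m^2\le W$ by \eqref{cost}. If $k=0$, then every
$p|Q_0$ has $\nu_p\le\alpha_p\le\lceil\nu_p/2\rceil$, so $\nu_p=1$. Finally,
replace $Q_1$ by $Q_1/Q_0$ and $q_1$ by $q_1/q_0$, keeping $m_1$.
\end{proof}

\section{The proof of Theorem 3.}

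Write $\chi=\chi_0\chi_1\cdots\chi_r$ with $\chi_i$ primitive modulo $Q_i$.
Put
$$
T_0=\big\lfloor e^{L/W^{12}}\big\rfloor,\qquad T_i=T_{i-1}^{5m_i^2},\qquad
H=T_r.
$$
By (1) of the Claim, $H\le e^{L/W^{11}}$. Since $L/W^{12}=L^{1-480c}$, it
suffices to show that $|\E\chi|<1/T_0$. Suppose that this is false.

For $1\le i\le r$, use the Chinese remainder theorem to choose
$d_i\in[q_0q_i]$ with
\begin{equation}\label{steps}
d_i\equiv0\pmod{q_i},\qquad d_i\equiv H^{i-1}\pmod{q_0}.
\end{equation}
We find successively tuples $\mathbf t_i\in[H]^{2m_i^2}$, each with an
isolated entry, such that the operators $\nabla_i=\nabla_{d_i\mathbf t_i}$
satisfy
$$
\big|\E\,\nabla_i\cdots\nabla_1(\chi_0\chi_{i+1}\cdots\chi_r)\big|\ge1/T_i
\qquad(0\le i\le r).
$$
For $i=0$ this is our supposition. To pass from $i-1$ to $i$, apply Lemma 1
with $d=d_i$, $m=m_i$, $T=T_{i-1}$ and
$$
f=\nabla_{i-1}\cdots\nabla_1(\chi_0\chi_{i+1}\cdots\chi_r),\qquad
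g=\nabla_{i-1}\cdots\nabla_1\chi_i.
$$
Its hypotheses hold because $Q_i|d_i^{m_i}$, $T_0\ge64W^5$ and
$4N^{4/5}H^6\le N$.

At $i=r$ we obtain
\begin{equation}\label{large}
|\E R|\ge e^{-L/W^{11}},\qquad\text{where}\quad
R(x)=\nabla_r\cdots\nabla_1\chi_0(x)=\prod_{j=1}^D\chi_0^{\ve_j}(x+h_j).
\end{equation}
Here $\ve_j=\pm1$ and $D=\prod_i(2m_i^2)\le W$. There is one factor for each
way of selecting a position in every $\mathbf t_i$. If $u_1,\dots,u_r$ are the
entries selected for the $j$-th factor, then $h_j=d_1u_1+\dots+d_ru_r$. By
\eqref{steps}, $h_j$ is congruent modulo $q_0$ to
$$
h_j^*=u_1+u_2H+\dots+u_rH^{r-1}.
$$
Since all $u_i\in[H]$, the integer $h_j^*$ determines $u_1,\dots,u_r$, and any
two such integers differ by less than $H^r$. Number the factors so that $j=1$
selects an isolated entry of every $\mathbf t_i$. Then $h_j^*\ne h_1^*$ for
all $j\ge2$. Therefore $\Delta=\prod_{j\ge2}(h_j^*-h_1^*)$ satisfies
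\begin{equation}\label{delta}
\prod_{j=2}^D(h_j-h_1)\equiv\Delta\pmod{q_0},\qquad
0<|\Delta|\le H^{rD}\le e^{L/W^9}.
\end{equation}

In the next section we deduce from \eqref{delta} that
\begin{equation}\label{small}
|\E R|<e^{-L/W^{11}}.
\end{equation}
This contradicts \eqref{large} and proves the theorem.

\section{The two cases.}

Recall from the Claim that $\chi_0$ is primitive modulo $q_0^kb$, where
$b|q_0$, $q_0\le N^{2/5}$ and $\log b\ge L/W^2$.

\medskip

\noindent{\it Case 1. $k=0$.}

We use the following bound (see \cite[Theorem 11.23]{IK}).

\medskip

\noindent{\bf Weil's Theorem.} {\it Let $\psi$ be a character of order
$\ell>1$ modulo a prime $p$. If a monic polynomial $F\in\mathbb F_p[x]$ has at
most $D$ distinct roots in $\overline{\mathbb F}_p$ and is not an $\ell$-th
power, then
$$
\Big|\sum_{x\in\mathbb F_p}\psi(F(x))\Big|\le D\sqrt p.
$$}

The modulus $b$ is square-free, so $\chi_0=\prod_{p|b}\psi_p$ with $\psi_p$
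non-principal modulo $p$. The mean of $R$ modulo $b$ is the product over $p|b$
of the means of $\prod_j\psi_p^{\ve_j}(x+h_j)$ modulo $p$.

Suppose that $p\nmid\Delta$ and $p>W^4$, and let $\ell$ be the order of
$\psi_p$. Replace each exponent $-1$ by $\ell-1$. By \eqref{delta}, the
resulting polynomial has the root $-h_1$ with multiplicity $1$ or $\ell-1$. So
the mean modulo $p$ is at most $Dp^{-1/2}\le p^{-1/4}$ in absolute value.

By Chebyshev's bound $\prod_{p\le z}p\le4^z$, the remaining primes of $b$ have
product at most $|\Delta|\,4^{W^4}\le\sqrt b$. For them we bound the mean by
$1$. Splitting $I$ into complete periods and a remainder, we get
$$
|\E R|\le b^{-1/8}+b/N\le e^{-L/(8W^2)}+N^{-3/5},
$$
which implies \eqref{small}.

\medskip

\noindent{\it Case 2. $k\ge1$.}

Here we use Vinogradov's classical estimate \cite[Lemma 4]{Ga}, in the form in
which it is also quoted in \cite[\S7]{C2}.

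\medskip

\noindent{\bf Lemma} (Vinogradov). {\it There are absolute constants
$c_1,C_1>0$ with the following property. Let $F$ be a real polynomial of
degree $k\ge2$ whose leading coefficient is rational with denominator $v$. If
$J$ is an interval of $P$ integers and $2<P\le v\le P^{k-1}$, then
$$
\Big|\sum_{t\in J}e(F(t))\Big|\le C_1^{k(\log k)^2}P^{1-c_1/(k^2\log k)}.
$$}

We need only the case $P=v>2$, and only the weaker bound
\begin{equation}\label{vin}
\Big|\frac1P\sum_{t\in J}e(F(t))\Big|\le\exp\Big(Ak^2-\frac{\log P}{Ak^3}\Big)
\end{equation}
with an absolute constant $A$. This also holds for $k=1$, since the sum then
vanishes.

Put $Y=\lfloor e^{L/W^7}\rfloor$ and
$$
G(x)=\sum_{j=1}^D\ve_j\prod_{l\ne j}(x+h_l)^k.
$$
Let $v(x)$ be the denominator of $G(x)/b$. It depends only on $x$ modulo
$q_0$. We split $I$ according to the size of $v(x)$.

\medskip

\noindent{\it Case} (i). $v(x)\le Y$.

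Let $n=kD$, so that $\deg G<n\le W^2$. We show that any $Y$ consecutive
integers include fewer than $n$ values of $x$ with $v(x)\le Y$. If
$x_1,\dots,x_n$ were such values, Lagrange interpolation would give
$$
\frac{G(-h_1)}b=\sum_{i=1}^n\frac{G(x_i)}b
\prod_{l\ne i}\frac{-h_1-x_l}{x_i-x_l}.
$$
Each term on the right has denominator at most $Y^n$, so the sum has
denominator at most $Y^{n^2}\le e^{L/W^3}$. On the other hand
$G(-h_1)\equiv\ve_1\Delta^k\pmod b$ by \eqref{delta}. So the left side has
denominator at least $b/|\Delta|^k\ge e^{L/W^2-L/W^8}$, a contradiction.

Thus at most $2W^2N/Y$ elements of $I$ fall under Case (i). For them we use
$|R(x)|\le1$.

\medskip

\noindent{\it Case} (ii). $v(x)>Y$.

Consider one such residue class modulo $q_0$, and let $x$ be its least element
in $I$. We may assume that all $x+h_j$ are coprime to $q_0$, since otherwise
$R$ vanishes on the class. Choose an integer $S$ with
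$$
S\equiv\sum_{j=1}^D\ve_j(x+h_j)^{-k}\pmod b.
$$
Then $G(x)\equiv S\prod_j(x+h_j)^k\pmod b$, so $S/b$ has denominator $v(x)$.

Write $R(x+q_0t)=e(\phi(t))$. Apply Lemma 2 with $d=q_0$ and $y=x+h_j+q_0t$
for each $j$. Since $b|q_0$, it shows that the $k$-th forward difference of
$\phi$ is congruent modulo $1$ to $a(k-1)!\,S/b$ for all $t$. By Newton's
forward difference formula there are real $\theta_i$ such that, for all
integers $t\ge0$,
$$
R(x+q_0t)=e(F(t)),\qquad
F(t)=\frac{a(k-1)!\,S}{b}\binom tk+\sum_{i=0}^{k-1}\theta_i\binom ti.
$$
The coefficient of $t^k$ in $F$ is $aS/(kb)$. Its denominator $P$ divides
$kb$, and it is a multiple of $v(x)$ because $(a,b)=1$. Hence
$Y<P\le Wq_0$. We cut the range of $t$ into intervals of $P$ integers and
apply \eqref{vin} to each. Fewer than $Wq_0$ terms of the class are left over.

\medskip

There are at most $q_0$ classes in Case (ii), and $\log Y\ge L/(2W^7)$. Adding
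the contributions of (i) and (ii), we obtain
$$
|\E R|\le\frac{2W^2}{Y}+\frac{Wq_0^2}{N}
+\exp\Big(AW^2-\frac{L}{2AW^{10}}\Big).
$$
Since $q_0^2\le N^{4/5}$, $W^{25}\le L$ and $W$ is large, each term is less
than $\frac13e^{-L/W^{11}}$. This gives \eqref{small}, and the proof of
Theorem 3 is complete. $\quad\square$

\section{Applications.}

The zero-free regions in \cite{C2} rest on a version of the main estimate with
a polynomial phase, \cite[Theorem 8]{C2}. In our argument it costs one more
use of Lemma 1.

\medskip

\noindent{\bf Theorem 4.} {\it Let $c$, $q$, $N$, $\chi$ and $I$ be as in
Theorem 3, and let $\Phi$ be a real polynomial of degree at most $(\log N)^c$.
Then
$$
\Big|\sum_{x\in I}\chi(x)e(\Phi(x))\Big|\ll_c Ne^{-(\log N)^{1-500c}}.
$$}

\begin{proof}
The proof of Lemma 1 uses two properties of $g$: that $|g|\le1$, and that
$\prod_{j\le s}g(x+dt_j)$ is determined by $x$ and
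$\sigma_1,\dots,\sigma_{m-1}$. By Newton's identities, both hold for any $d$
when $g$ is a real polynomial phase of degree less than $m$. The operators
$\nabla_{\mathbf h}$ preserve this class of functions.

Append to the factorization in the Claim the factor $Q_{r+1}=q_{r+1}=1$, with
$m_{r+1}=2+\lfloor L^c\rfloor$. By \eqref{cost}, the product of the $5m_i^2$
is now at most $45L^{39.5c}\le W$. Sections 4 and 5 then apply with $r+1$ in
place of $r$ and with $e(\Phi)$ in the role of $\chi_{r+1}$.
\end{proof}

\end{document}
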